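\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\pf}[1]{\medskip\centerline{\bf #1}\medskip}

\begin{document}

\title{Completely exceptional PDEs and line congruences of order one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonlinear PDE is completely exceptional, in the sense of Lax and Boillat, if its characteristic speeds are stationary across weak discontinuities. Scalar equations with this property are known in order two, and in two independent variables. We determine them for every order and every number of variables, assuming that the symbol has no multiple factors. They are polynomial in the highest derivatives, and the homogeneous part of degree $j$ is an arbitrary form vanishing on the $(j-1)$-st secant variety of the Veronese variety. The proof leads, through travelling wave reductions, to congruences of lines whose developable surfaces are planar pencils. We show that every such congruence is algebraic and has order one, and we deduce two conjectures made by Agafonov and Ferapontov in 2001. We also show that completely exceptional systems in three or more variables are algebraic whenever their characteristic hypersurface is smooth in codimension one.
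\end{abstract}

\section{Introduction}

This paper deals with PDEs of the form
\begin{equation}
F(D^ku)=0, \label{F}
\end{equation}
where $u$ and $F$ have $m$ components each, and $D^ku$ is the array of derivatives of order $k$ with respect to $x^1,\dots,x^n$. All considerations are local and all functions are holomorphic; real analytic equations are to be complexified. Let $V=\C^n$ be the space of covectors. We regard (\ref{F}) as a submanifold $X$ of codimension $m$ in the space $W=S^kV\otimes\C^m$ of arrays $U=D^ku$, with $dF$ of rank $m$. For $\xi\in V$ let $\xi^k$ be the tensor $(\xi_{i_1}\cdots\xi_{i_k})$. The symbol $A$ and the characteristic polynomial $P$ are defined by
$$
A(U,\xi)\,r=dF_U(\xi^k\otimes r), \qquad P(U,\xi)=\det A(U,\xi).
$$
Our standing assumption is that $P(U,\cdot)$ is nonzero and has no multiple factors.

Across a weak discontinuity with conormal $\xi$, the normal derivative of $U$ jumps by a tensor $\xi^k\otimes r$ with $A(U,\xi)r=0$. Equation (\ref{F}) is {\it completely exceptional} \cite{Lax, B1} if the speed of the front is stationary in this direction:
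\begin{equation}
d_UP\,(\xi^k\otimes r)=0 \label{CE}
\end{equation}
for $U\in X$, for every smooth point $\xi$ of the characteristic hypersurface $P(U,\cdot)=0$, and for $r\in\ker A(U,\xi)$.

The problem of finding all scalar equations with this property goes back to Boillat \cite{B1}. In order two they are the Monge-Amp\`ere equations, that is, linear relations among the minors of the Hessian matrix. This is due to Boillat for $n=2$ \cite{B1}, to Ruggeri for $n=3$ \cite{Rug} and to Boillat in general \cite{B2}; see \cite{GMM} for a modern treatment. In two variables and higher order, the Hessian is replaced by a Hankel matrix \cite{B3, DV, Ag}. We know of no classification when both $k\geq 3$ and $n\geq 3$.

We follow the plan that Ferapontov and Moss \cite{FM} used for quasilinear wave equations. They tested linear degeneracy on two-dimensional travelling wave reductions and read the outcome as a statement about a family of straight lines. That family turned out to be algebraic, namely a quadratic complex. For scalar equations (\ref{F}) the same plan leads to linearly degenerate systems of $N$ conservation laws with straight rarefaction curves, known as {\it T-systems}. Agafonov and Ferapontov \cite{AF1, AF2} identified T-systems with $N$-parameter families of lines in $P^{N+1}$ (congruences) whose developable surfaces are planar pencils. In \cite{AF2} they made two conjectures about these congruences.

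\medskip

\noindent (I) {\it The focal variety is algebraic, possibly reducible and singular.}

\noindent (II) {\it The plane of a pencil meets the focal variety in the vertex of the pencil and in a curve of degree $N-1$.}

\medskip

\noindent Both were known for $N\leq 3$, for systems with Riemann invariants, and for general linear congruences \cite{AF2}. For $N=3$ the proof consists in showing that the congruence is linear. This route is closed for $N\geq 4$, where nonlinear examples exist; De Poi and Mezzetti \cite{DM1, DM2} have studied the algebraic congruences that arise for $N=4$. To our knowledge the general case has remained open. Systems attached to linear congruences also occur in the theory of homogeneous Hamiltonian operators \cite{FPV, GGV}.

In Sect.~3 we prove (I) and (II) for every $N$ (Theorem 2). They follow from a stronger fact (Theorem 1):

\medskip

\noindent {\it The flux of any T-system is rational. Exactly one line of its congruence passes through a general point of $P^{N+1}$, and the Pl\"ucker coordinates of this line are forms of degree $N$ in the point.}

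\medskip

\noindent The main observation is that the line through a point depends meromorphically on that point in a whole neighbourhood of any line of the congruence, including the foci. A classical principle then applies: a function meromorphic near a projective line is rational \cite{Barth, HM}.

In Sect.~4 we use this to solve Boillat's problem for all $k$ and $n$ (Theorem 3):

\medskip

\noindent {\it A scalar equation (\ref{F}) is completely exceptional if and only if it can be written as
$$
H_0+H_1(D^ku)+H_2(D^ku)+\dots=0,
$$
where $H_j$ is a form of degree $j$ which, for $j\geq 2$, vanishes on all tensors $\xi_1^k+\dots+\xi_{j-1}^k$.}

\medskip

\noindent The known lists are the cases $k=2$ and $n=2$. In general the minors of the matrices of derivatives are not enough: a new quartic equation appears already for $k=n=3$.

For systems the rarefaction curves need not be straight, and in two variables completely exceptional systems depend on arbitrary functions. Theorem 4 of Sect.~5 shows that in three or more variables they are algebraic, provided that the characteristic hypersurface is smooth in codimension one. Sect.~6 gives a consequence for shocks of large amplitude.

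\section{Completely exceptional PDEs}

We first recall the correspondence between conservation laws and congruences (Sect.~2.1). We then apply it to equations (\ref{F}) in two variables (Sect.~2.2) and in any number of variables (Sect.~2.3).

\subsection{Conservation laws and congruences of lines}

The material of this subsection comes from \cite{AF1, AF2}. Consider a system
\begin{equation}
v_t=f(v)_x, \label{cl}
\end{equation}
with $v$ in a small ball in $\C^N$. We assume that $f'(v)$ has distinct eigenvalues $\lambda_i(v)$, with eigenvectors $r_i(v)$. The integral curves of the $r_i$ are the rarefaction curves. The system is linearly degenerate if $d\lambda_i(r_i)=0$ for each $i$. It is a T-system if, in addition, all rarefaction curves are straight lines, a condition introduced by Temple \cite{Temple}. Integrating or differentiating in $\tau$ shows that the two requirements together are equivalent to the identities
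\begin{equation}
f(v+\tau r_i(v))=f(v)+\tau\lambda_i(v)\,r_i(v), \qquad i=1,\dots,N. \label{T}
\end{equation}

Let $(s,y)\in\C\times\C^N$ be affine coordinates in $P^{N+1}$, corresponding to the vector $p=(s,1,y)\in\C^{N+2}$. The congruence of (\ref{cl}) consists of the lines
$$
\ell(v):\quad y=sv-f(v).
$$
The Pl\"ucker vector of $\ell(v)$ is $\omega(v)=(1,0,v)\wedge(0,1,-f(v))$. Up to signs, its components are
\begin{equation}
1,\qquad v^a,\qquad f^a,\qquad v^af^b-v^bf^a. \label{pl}
\end{equation}
The incidence map
$$
\Phi(s,v)=(s,\ sv-f(v))
$$
has Jacobian $\det(s-f'(v))$. In the coordinates $(1/s,\,y/s)$ it reads $(1/s,\ v-f(v)/s)$, so it is a local isomorphism at $s=\infty$. Thus it degenerates on $\ell(v)$ only at the $N$ {\it foci} $p_i(v)=\Phi(\lambda_i(v),v)$.

The differential of $v\mapsto p_i(v)$ is
\begin{equation}
h\mapsto\bigl(d\lambda_i(h),\ d\lambda_i(h)\,v+(\lambda_i-f'(v))h\bigr). \label{dp}
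\end{equation}
It has a kernel precisely when $d\lambda_i(r_i)=0$, and the kernel is then spanned by $r_i$. Hence, for a linearly degenerate system, $p_i$ is constant on the $i$-th rarefaction curves and sweeps out a submanifold $M_i$ of codimension two. By the {\it focal variety} we mean the Zariski closure of $M_1\cup\dots\cup M_N$. Conjecture (I) says that taking the closure does not raise the dimension.

For a T-system, (\ref{T}) shows that $\ell(v+\tau r_i)$ has the equation $y=sv-f(v)+\tau(s-\lambda_i)r_i$. These lines form a pencil with vertex $p_i(v)$. We denote its plane by $\pi_i(v)$.

\subsection{Equations of higher order in 2D}

Let $n=2$, and choose variables $t,x$ with $dt$ noncharacteristic. Put $v_j=\partial_t^j\partial_x^{k-j}u$. Equation (\ref{F}) takes the form $v_k=G(v_0,\dots,v_{k-1})$ and gives a system of $N=km$ conservation laws,
\begin{equation}
(v_0)_t=(v_1)_x,\quad\dots,\quad (v_{k-2})_t=(v_{k-1})_x,\quad (v_{k-1})_t=G(v)_x. \label{red}
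\end{equation}
Its eigenvalues are the roots of $P(U,\lambda\,dt+dx)=0$, which we suppose to be simple. Put $\zeta=\lambda\,dt+dx$. The eigenvector is $(r,\lambda r,\dots,\lambda^{k-1}r)$ with $A(U,\zeta)r=0$, and as a tangent vector to $X$ it equals $\zeta^k\otimes r$. Differentiating $P(U,\zeta)=0$ along this vector, we see that (\ref{CE}) is the linear degeneracy of (\ref{red}).

For $m=1$ the direction of the eigenvector depends only on $\lambda$. If $\lambda$ is constant on a rarefaction curve, that curve is therefore straight. So {\it a completely exceptional scalar equation gives a T-system}, cf.\ \cite{Ag}.

\subsection{Travelling wave reductions}

Now let $n$ be arbitrary. Take $Y\in X$ and two independent linear forms $t,x$, with $dt=\xi$ and $dx=\eta$. Substitute $u=\tilde u(t,x)+u_Y$ into (\ref{F}), where $u_Y$ is a polynomial with $D^ku_Y=Y$. The resulting equation for $\tilde u$ is the slice
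$$
X\cap\bigl(Y+S^k\langle\xi,\eta\rangle\otimes\C^m\bigr).
$$
Its characteristic polynomial is the restriction of $P$ to $\langle\xi,\eta\rangle$, so it inherits (\ref{CE}). If $P(Y,\xi)\neq0$, then $P(Y,\lambda\xi+\eta)$ has $km$ simple roots $\lambda$ for general $\eta$, because $P(Y,\cdot)$ has no multiple factors. Sect.~2.2 applies to all such reductions.

For $m=1$, condition (\ref{CE}) says that on $X$
$$
d^2F(\xi^k,\xi^k)=\varphi(\xi)\,dF(\xi^k)
$$
for some form $\varphi$ of degree $k$. This is the counterpart of the relation $\partial_{(k}f_{ij)}=\varphi_{(k}f_{ij)}$ of \cite{FM}.

\section{T-systems and congruences of order one}

An algebraic congruence has {\it order one} if exactly one of its lines passes through a general point.

\begin{theorem}
For a system (\ref{cl}) with distinct eigenvalues, the two statements below are equivalent.

\noindent (1) It is a T-system.

\noindent (2) There is a bivector $\Sigma(p)\in\Lambda^2\C^{N+2}$, whose components are forms of degree $N$ in $p$ without a common factor, such that $\Sigma(p)$ is a multiple of $\omega(v)$ whenever $p\in\ell(v)$.

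\noindent If they hold, then $f^a=R^a/Q$ with polynomials $R^a$ of degree at most $N$ and $Q$ of degree at most $N-1$. Moreover, the map $\Phi$ is birational, so the congruence is algebraic and has order one.
\end{theorem}

\begin{theorem}
The focal variety of a T-system has pure codimension two. For all $v$ and $i$, its intersection with the plane $\pi_i(v)$ consists of the point $p_i(v)$ and a reduced curve of degree $N-1$ which does not contain this point.
\end{theorem}

We shall use Hurwitz's theorem \cite[Chapter IX]{BM}: {\it a function which is holomorphic in a polydisc, and rational in each variable when the others are fixed, is rational.}

\pf{Proof of Theorems 1 and 2:}

In Steps 1--4 we assume (1). Fix a point $v_0$ and write $\ell_0=\ell(v_0)$, $p_i=p_i(v_0)$.

\medskip

\noindent {\bf Step 1: a meromorphic inverse.} We solve the equation
\begin{equation}
sv-f(v)=y \label{inc}
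\end{equation}
for $v$ near each point of $\ell_0$. At a point which is not a focus, including the point at infinity, $\Phi$ is a local isomorphism. There is then a unique holomorphic germ $v=\Psi(s,y)$ which solves (\ref{inc}) and takes the value $v_0$.

Consider the focus $p_i$. Let $w(\beta)$, $\beta\in\C^{N-1}$, parametrise a hypersurface through $w(0)=v_0$ transversal to $r_i$. Put $r(\beta)=r_i(w(\beta))$ and $\lambda(\beta)=\lambda_i(w(\beta))$. The formula $v=w(\beta)+\tau r(\beta)$ defines coordinates $(\beta,\tau)$ near $v_0$. By (\ref{T}), equation (\ref{inc}) becomes
\begin{equation}
y=s\,w(\beta)-f(w(\beta))+\rho\,r(\beta), \qquad \rho=\tau\,(s-\lambda(\beta)). \label{rho}
\end{equation}
We treat $\beta$ and $\rho$ as the unknowns in the first of these equations. At $\beta=0$, $\rho=0$ its Jacobian matrix has the columns
$$
(s-f'(v_0))\,\partial w/\partial\beta^1,\quad\dots,\quad (s-f'(v_0))\,\partial w/\partial\beta^{N-1},\quad r(0).
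$$
This matrix is invertible unless $s$ is an eigenvalue of $f'(v_0)$ on $\C^N/\C r(0)$, that is, unless $s=\lambda_j(v_0)$ with $j\neq i$. In particular it is invertible at $p_i$. Thus $(s,\beta,\rho)$ are holomorphic coordinates near $p_i$, in which $M_i$ is given by $s=\lambda(\beta)$, $\rho=0$. Near $p_i$ we define
\begin{equation}
\Psi=w(\beta)+\frac{\rho}{s-\lambda(\beta)}\,r(\beta). \label{Psi}
\end{equation}

At the nearby points of $\ell_0\setminus\{p_i\}$ we have $\beta=0$, $\rho=0$ and $s\neq\lambda(0)$. There (\ref{Psi}) is holomorphic, takes the value $v_0$ and solves (\ref{inc}), so it agrees with the germs found before. Since $\ell_0$ is compact, all these germs glue to a meromorphic map $\Psi$ on a connected neighbourhood $\mathcal N$ of $\ell_0$ in $P^{N+1}$.

\medskip

\noindent {\bf Step 2: the inverse is rational.} Every line close to $\ell_0$ lies in $\mathcal N$. Choose a finite nonfocal point of $\ell_0$. Choose affine coordinates centred there whose $N+1$ axes all have directions close to that of $\ell_0$. In a small polydisc $\Psi$ is holomorphic, and each coordinate line meeting this polydisc lies entirely in $\mathcal N$. On such a line $\Psi$ is meromorphic on $P^1$, hence rational. By Hurwitz's theorem $\Psi$ is rational, and so is $f(\Psi)=s\Psi-y$.

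\medskip

\noindent {\bf Step 3: the degree.} Clearing denominators in $\omega(\Psi)$, we obtain a bivector $\Sigma(p)$ whose components are forms of some degree $e$ without a common factor. Its zero set has codimension at least two. Suppose that a local holomorphic bivector $\sigma$ is proportional to $\Sigma$ and also vanishes only in codimension at least two. The factor of proportionality then has neither zeros nor poles, so $\Sigma$ is a unit times $\sigma$.

Near a nonfocal point of $\ell_0$ we take $\sigma=\omega(\Psi)$, which has no zeros. Near $p_i$ let $q(\beta)=(\lambda,\,1,\,\lambda w-f(w))$ be the vertex of the pencil with parameter $\beta$. Formulae (\ref{rho}) and (\ref{Psi}) give $(s-\lambda)(1,0,\Psi)=p-q(\beta)$. Since $\omega(\Psi)=(1,0,\Psi)\wedge p$, we can take
\begin{equation}
\sigma=(s-\lambda(\beta))\,\omega(\Psi)=p\wedge q(\beta). \label{sig}
\end{equation}
This vanishes exactly on $M_i$, and on $\ell_0$ it equals $(s-\lambda_i(v_0))\,\omega(v_0)$.

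Therefore the restriction of $\Sigma$ to $\ell_0$ is $\omega(v_0)$ times a binary form of degree $e$ whose only zeros are $N$ simple zeros at the foci. Hence $e=N$. By construction $\Sigma$ is proportional to $\omega(v)$ on $\ell(v)$ for $v$ near $v_0$, and by analyticity for all $v$. This proves (2). Note that $\Sigma$ is determined by (2) up to a constant factor, so it does not depend on $v_0$.

The point at infinity of $\ell(v)$ is $(1,0,v)$, and it is not a focus. Hence $\Sigma(1,0,v)=Q(v)\,\omega(v)$ with $Q\neq0$. By (\ref{pl}), the functions $Q$, $Qv^a$ and $Qf^a$ are polynomials of degree at most $N$. This gives the stated form of $f$. Now $\Phi$ is rational and $\Psi(\Phi(s,v))=v$, so $\Phi$ is birational.

\medskip

\noindent {\bf Step 4: the focal variety.} The algebraic set $\{\Sigma=0\}$ contains every $M_i$ and has codimension at least two. So it contains the focal variety, and the latter has pure codimension two.

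The points of the plane $\pi=\pi_i(v_0)$ near $p_i$ are those with $\beta=0$. By (\ref{sig}),
$$
\Sigma|_\pi=\Delta(p)\;p\wedge p_i,
$$
where $\Delta$ is rational, homogeneous of degree $N-1$, and finite and nonzero at $p_i$. As $p\wedge p_i$ vanishes nowhere else, $\Delta$ has no poles and is a polynomial. Thus $\{\Sigma=0\}$ meets $\pi$ in $p_i$ and the curve $\Delta=0$.

On $\ell_0$ the form $\Delta$ has simple zeros at the foci $p_j$, $j\neq i$. Each irreducible component of the curve meets $\ell_0$, so it passes through some $p_j$ and has multiplicity one. Near $p_j$ the set $\{\Sigma=0\}$ coincides with $M_j$, so the component lies in the focal variety. Theorem 2 follows.

\medskip

\noindent {\bf Step 5: (2) implies (1).} The lines $\ell(v)$ cover an open set. So for general $v$ the restriction of $\Sigma$ to $\ell(v)$ is $\omega(v)$ times a nonzero binary form of degree $N$. Where $\Sigma\neq0$, it determines $v$ holomorphically by (\ref{pl}), so $\Phi$ is a local isomorphism there. The $N$ foci are therefore zeros of this binary form, and they must be simple zeros.

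It follows that $v\mapsto p_i(v)$ takes values in $\{\Sigma=0\}$, which has dimension at most $N-1$. The map (\ref{dp}) then has a kernel, so the system is linearly degenerate.

Let $\Gamma$ be a short arc of the $i$-th rarefaction curve through a general point, and let $p_i$ be the common focus of its lines. The differential of $\Sigma(s,1,y)$ at $p_i$ vanishes on the tangent space of $M_i$, so it has rank at most two. Its image contains $\omega(v)$ for all $v\in\Gamma$, because $\Sigma$ has a simple zero at $p_i$ along $\ell(v)$. By (\ref{pl}), the vectors $(1,v)$, $v\in\Gamma$, lie in a plane, so $\Gamma$ is straight. Thus (\ref{T}) holds for general $v$, and by continuity for all $v$. \hfill$\square$

\medskip

\noindent {\bf Remark 1.} Both parts of the definition of a T-system are needed. Uncoupled scalar conservation laws have straight rarefaction curves and arbitrary fluxes. The lines meeting two arbitrary curves in $P^3$ give a linearly degenerate system with $N=2$. By contrast, Theorem 1 shows that T-systems with a given $N$ depend on finitely many constants. We do not attempt to list their normal forms.

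\medskip

\noindent {\bf Remark 2.} Strictly hyperbolic T-systems with a real $C^\infty$ flux are analytic on a dense open set, where Theorems 1 and 2 apply. To see this, normalise $v_0=f(v_0)=0$, so that $\ell_0=\{y=0\}$, and carry out Step 1 with the Taylor series of $f$. Then $\Psi$ is a formal series in $y$ (in $y/s$ near infinity) whose coefficients are rational in $s$, with poles only at the foci. The series $\beta$ and $\rho$ have rational coefficients which are regular at $p_i$. So (\ref{Psi}) exhibits $\Psi$ as a formal rational function along $\ell_0$. Every formal rational function along a line in projective space is rational \cite[Theorem 3.3]{HM}. Restricting $s\Psi-y$ to the hyperplane at infinity, we find that the Taylor series of $f$ at any point is rational, and hence converges. It remains to apply Baire's theorem to the closed sets on which $|\partial^\alpha f|\leq\alpha!\,C^{|\alpha|+1}$ for all $\alpha$, with $C=1,2,\dots$

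\section{Classification of completely exceptional scalar equations}

In this section $m=1$, so $W=S^kV$. Let $g=g(n,k)$ be the least number such that the sums $\xi_1^k+\dots+\xi_g^k$ are dense in $W$. By \cite{AH}, $g=\lceil\frac1n\binom{n+k-1}{k}\rceil$, with these exceptions: $g=n$ for $k=2$, and $g$ is larger by one for $(n,k)=(3,4),(4,4),(5,4),(5,3)$.

\begin{theorem}
Let (\ref{F}) be a scalar equation whose symbol at $U_0\in X$ has no multiple factors. Near $U_0$, the three statements below are equivalent.

\noindent (1) The equation is completely exceptional.

\noindent (2) $X=\{H=0\}$, where $H$ is a polynomial with $dH(U_0)\neq0$, and $H(U+\tau\xi^k)$ is affine in $\tau$ for all $U\in W$ and $\xi\in V$.

\noindent (3) $X=\{H=0\}$, where $dH(U_0)\neq 0$ and $H=H_0+H_1+\dots+H_g$. Here $H_j$ is a form of degree $j$ which, for $j\geq2$, vanishes on all sums $\xi_1^k+\dots+\xi_{j-1}^k$.
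\end{theorem}

\pf{Proof:}

Condition (\ref{CE}) does not depend on the choice of a defining function, so (2) implies (1).

Assume (1), and fix any $\xi$ with $P(U_0,\xi)\neq0$. The covectors $\eta$ for which $P(U_0,\lambda\xi+\eta)$ has simple roots form a dense open set, so their $k$-th powers span $W$. Choose $\eta_1,\dots,\eta_d$ among them so that $\xi^k,\eta_1^k,\dots,\eta_d^k$ is a basis, and write
$$
U=U_0+z_0\,\xi^k+z_1\eta_1^k+\dots+z_d\,\eta_d^k.
$$
Near $U_0$ the hypersurface $X$ is a graph $z_0=\gamma(z_1,\dots,z_d)$.

Take $Y\in X$ close to $U_0$, and consider the travelling wave reduction determined by $Y$, $\xi$ and $\eta_j$. By Sect.~2.2 and 2.3 it gives a T-system (\ref{red}). By Theorem 1 the function $G(v_0,\dots,v_{k-1})$ is rational; it is also holomorphic at the origin. In the reduction, $\eta_j^k$ spans the $v_0$-axis and $\xi^k$ spans the $v_k$-axis. Hence $G(v_0,0,\dots,0)$ is the increment of $\gamma$ when $z_j$ increases by $v_0$ from its value at $Y$. So $\gamma$ is rational in each variable, and by Hurwitz's theorem it is rational.

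Write $\gamma=-b/a$ in lowest terms. Since $\gamma$ is holomorphic at the origin, $a(0)\neq0$. The polynomial $H=az_0+b$ is irreducible, has $dH(U_0)\neq0$, and defines $X$ near $U_0$. It satisfies
$$
d^2H(\xi^k,\xi^k)\equiv0 \quad\mbox{on } W.
$$
An irreducible polynomial vanishing on $X$ is unique up to a constant factor. Therefore the same $H$ satisfies this identity for every $\xi$ with $P(U_0,\xi)\neq0$, and by continuity for all $\xi$. This proves (2).

The equivalence of (2) and (3) is a known property of secant varieties \cite{LM}; we include the short argument. The identity $d^2H(\xi^k,\xi^k)\equiv0$ holds for $H$ if and only if it holds for each homogeneous part $H_j$. For $j\geq 2$ consider
$$
H_j(\tau_1\xi_1^k+\dots+\tau_{j-1}\xi_{j-1}^k).
$$
If the identity holds, this form of degree $j$ is affine in each of its $j-1$ variables, so it vanishes. Conversely, suppose that it vanishes for all $\xi_1,\dots,\xi_{j-1}$. The coefficient of $\tau_1^2\tau_2\cdots\tau_{j-1}$ shows that the polarisation of $H_j$ is zero on $(\xi_1^k,\xi_1^k,\xi_2^k,\dots,\xi_{j-1}^k)$. Since $k$-th powers span $W$, the identity follows. Finally, for $j>g$ the sums of $j-1$ powers are dense, so $H_j=0$. \hfill$\square$

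\medskip

The facts about ideals of secant varieties used in the next two examples can be found in \cite{Land}.

\medskip

\noindent {\bf Example 1.} For $k=2$, the admissible forms $H_j$ are the linear combinations of $j\times j$ minors of the Hessian matrix. For $n=2$, they are the linear combinations of $j\times j$ minors of the Hankel matrix $(v_{a+b})$. We recover the equations of \cite{B1, Rug, B2, B3}.

\medskip

\noindent {\bf Example 2.} Let $k=n=3$, so that $g=4$. Arrange the derivatives $u_{ijl}$ in a $3\times6$ matrix with rows $i$ and columns $jl$. Its minors of orders $1$, $2$, $3$ span the admissible forms $H_1$, $H_2$, $H_3$. These spaces have dimensions $10$, $27$ and $20$. The sums of three cubes fill a quartic hypersurface, defined by the Aronhold invariant $S$, so $H_4$ is a multiple of $S$. Completely exceptional equations of third order in three variables thus come from a space of polynomials of dimension
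$$
1+10+27+20+1=59.
$$
The equation $S=0$ is not a linear relation among the minors. Its symbol at a general point is a product of three independent linear forms, so it satisfies our standing assumption. Near such a point it is the generalised WDVV equation of \cite{MMM},
$$
U_2U_1^{-1}U_3=U_3U_1^{-1}U_2,\qquad (U_i)_{jl}=u_{ijl}.
$$

\medskip

\noindent {\bf Remark 3.} Multiple factors have to be excluded. Take the envelope of the planes $u_{tt}-2\lambda u_{tx}+\lambda^2u_{xx}=\phi(\lambda)$, where $\phi$ is any transcendental function. Its symbol is a perfect square. It is ruled by lines in the directions $(\lambda\,dt+dx)^2$, so $d^2F(\xi^2,\xi^2)=0$ for characteristic $\xi$. However, it is not algebraic.

\medskip

\noindent {\bf Remark 4.} If $F$ also depends on $x$ and on derivatives of order less than $k$, these enter (\ref{CE}) only as parameters. Theorem 3 applies for each of their values, and the coefficients of $H$ become functions of them.

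\section{Completely exceptional systems in three and more variables}

Linear degeneracy of first order two-component systems in three and four variables was studied in \cite{DFKN1, DFKN2}, where the integrable linearly degenerate systems were found to be algebraic. The next result has no restriction on $k$ or $m$ and does not assume integrability.

\begin{theorem}
Let $n\geq3$ and let (\ref{F}) be completely exceptional. Suppose that, for some $U_0\in X$, the hypersurface $Z=\{P(U_0,\cdot)=0\}\subset P^{n-1}$ is smooth in codimension one. Then near $U_0$ the manifold $X$ lies in an algebraic variety of the same dimension.
\end{theorem}

We need two published results about a smooth connected projective curve $C$.

\medskip

\noindent (a) A globally generated vector bundle on $C$ with no trivial quotient line bundle is ample (Gieseker's lemma \cite[Proposition 6.1.7]{Laz}).

\noindent (b) Let $M$ be a germ of a complex submanifold along $C$ in a quasi-projective variety. If the normal bundle of $C$ in $M$ is ample, then the Zariski closure of $M$ has the same dimension as $M$ (\cite[Theorem 6.7]{Hart}; see also \cite[Sect.~3]{Bost}).

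\pf{Proof:}

Put $E_\xi=\xi^k\otimes\C^m$ and $T=T_{U_0}X$, and write $A(\xi)=A(U_0,\xi)$. At a smooth point $\xi$ of $Z$ the matrix $A(\xi)$ has corank one, so $K_\xi=T\cap E_\xi$ is a line.

These lines span $T$. Indeed, a linear form on $W$ is the same as a row $R(\xi)$ of $m$ forms of degree $k$. If it annihilates every $K_\xi$, then $R\adj A$ vanishes on $Z$. As $R\adj A$ has degree $km$, it equals $P(U_0,\cdot)\,c$ for a constant row $c$. Hence $R=cA$. The linear form is then $c\,dF$, which vanishes on $T$.

Fix a line $\Pi\subset P^{n-1}$ meeting $Z$ in $km$ distinct points $\xi_a$. Add finitely many further smooth points of $Z$ whose lines $K_\xi$ span $T$. Cut $Z$ by $n-3$ general hypersurfaces of large degree through all the chosen points. The hypersurface $Z$ is irreducible, and its singular locus has dimension at most $n-4$. By Bertini's theorem we obtain a smooth connected projective curve $C$ in the smooth locus of $Z$.

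Let $\mathcal Q$ be the vector bundle over $P^{n-1}$ with fibres $W/E_\xi$, and let $q:W\times P^{n-1}\to\mathcal Q$ be the projection. Let $\mathcal C$ be the manifold of pairs $(U,\xi)$, where $U\in X$ and $\xi$ is a smooth point of $\{P(U,\cdot)=0\}$. The kernel of $dq$ on $T\mathcal C$ consists of the vectors $(h,0)$ with $h\in T_UX\cap E_\xi$ and $d_UP(h)=0$. By (\ref{CE}) the last condition holds automatically. So the kernel is one-dimensional everywhere, and $q|_{\mathcal C}$ has constant rank. Since $q$ embeds $\{U_0\}\times C$, the image of $\mathcal C$ defines a germ of a submanifold $M\subset\mathcal Q$ along a copy of $C$. It plays the role of the focal submanifolds of Sect.~2.1.

The normal bundle of $C$ in $M$ fits into an exact sequence
$$
0\to N_{C/Z}\to N_{C/M}\to T/K\to0.
$$
The bundle $N_{C/Z}$ is a sum of $n-3$ positive line bundles. The bundle $T/K$ is globally generated. It has no trivial quotient, because the lines $K_\xi$, $\xi\in C$, span $T$. By (a) it is ample, and therefore so is the extension $N_{C/M}$. By (b), $M$ is locally defined by algebraic functions with independent differentials.

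It remains to recover $X$ from $M$. Consider the equations
\begin{equation}
q(U,\eta_a)\in M,\qquad a=1,\dots,km, \label{S}
\end{equation}
for $U\in W$ near $U_0$ and $\eta_a\in\Pi$ near $\xi_a$. They are given by algebraic functions. They hold on the graph $\tilde X$ formed by the points $U\in X$ together with the roots $\eta_a$ of $P(U,\cdot)$ on $\Pi$.

Let $(h,\dot\eta_1,\dots,\dot\eta_{km})$ solve the linearisation of (\ref{S}) at the base point. For each $a$ there is a vector $(h_a,\dot\eta_a)$ tangent to $\mathcal C$ with $h-h_a\in E_{\xi_a}$. Hence $dF(h)$ lies in the image of $A(\xi_a)$, and $\adj A(\xi)\,dF(h)$ vanishes at $km$ points of $\Pi$. Its degree is $k(m-1)$, so it vanishes on $\Pi$, and $dF(h)=0$. Thus $h\in T$ and $h-h_a\in K_{\xi_a}$. By (\ref{CE}) the vector $(h,\dot\eta_a)$ is tangent to $\mathcal C$. Since $\Pi$ is transversal to $Z$, this determines $\dot\eta_a$ from $h$.

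The linearised equations therefore define exactly the tangent space of $\tilde X$. A maximal set of equations (\ref{S}) with independent differentials then cuts out $\tilde X$ itself. So $\tilde X$, and with it $X$, is an open piece of an algebraic variety. \hfill$\square$

\medskip

Some condition on $Z$ is necessary. The linearly degenerate systems of Remark 1, written as $u_t=f(u_x)$ and given a dummy third variable, need not be algebraic. For them $Z$ is a pair of lines.

\section{Remarks on shocks of large amplitude}

Linear degeneracy implies that small shocks are contact discontinuities. In general it says nothing about other branches of the Hugoniot locus. For T-systems there are no other branches.

\medskip

\noindent {\bf Proposition.} {\it Extend the flux of a T-system to a rational map of $\C^N$. Let $v_0\neq v_1$ be points where it is regular, and let $f'(v_0)$ have distinct eigenvalues. If
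$$
f(v_1)-f(v_0)=s_0\,(v_1-v_0),
$$
then for some $i$ we have $s_0=\lambda_i(v_0)$ and $v_1-v_0\in\C\,r_i(v_0)$.}

\pf{Proof:}

The regular points of $f$ with distinct eigenvalues form a connected set. So (\ref{T}) holds near $v_0$ by analytic continuation, and Step 1 of Sect.~3 describes the rational map $\Psi$ near $\ell(v_0)$. The jump relation says that $\Phi(s_0,v_1)$ is a point $p$ of $\ell(v_0)$. If $p$ were not a focus of $\ell(v_0)$, then $\Psi$ would be holomorphic at $p$, and the identity $\Psi(\Phi(s,v))=v$ would give $v_1=v_0$. Hence $p=p_i(v_0)$ for some $i$.

The function $\beta\circ\Phi$ is holomorphic near $(s_0,v_1)$ and vanishes at that point. By (\ref{Psi}), $(v-w(\beta))\wedge r(\beta)=0$ on a dense subset of a neighbourhood of $(s_0,v_1)$. By continuity, $(v_1-v_0)\wedge r_i(v_0)=0$. \hfill$\square$

\medskip

Theorem 3 has a similar consequence for scalar equations in any number of variables. Suppose that $D^ku$ jumps from $U$ to $U+\tau\xi^k$ across a hypersurface, with $\tau\neq0$, and that both values satisfy $H=0$. Since $H$ is affine on the line joining them, $dH_U(\xi^k)=0$. The hypersurface is therefore characteristic, whatever the size of the jump.

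\end{document}
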